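# A sharp delocalisation threshold for trapped Bose-Einstein condensates with a current nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when and how a current nonlinearity delocalises a harmonically trapped Bose-Einstein condensate. The results are proved for the full Gross-Pitaevskii equation, for any strength $\rho>0$ of the current term. For a narrow soliton of unit norm, with attractive coupling $\sigma\gg1$, there is a critical displacement $A_c=(\sigma^2/\rho^2+\sigma^2/48)^{1/2}$. Below it, the soliton survives many oscillations, with period $\pi(1+\rho^2/48)^{1/2}$ in place of the trap period $\pi$. Above it, the soliton dissolves at an explicit time and expands into an inverted parabola. The radius grows as $(\sigma\ln\sigma)^{1/3}$, with a prefactor that we obtain exactly. The corresponding energy $\sigma^2/\rho^2$ is a sharp threshold for arbitrary states: any solution above it becomes broad at least once in every soliton period, for all time.

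## I. Introduction

Light-induced gauge potentials allow a neutral Bose-Einstein condensate (BEC) to behave as a charged fluid [1]. When the gauge potential depends on the density, the one-dimensional Gross-Pitaevskii equation acquires a term proportional to the current [2]. Aglietti et al. [3] showed that such an equation supports chiral solitons, whose inertial mass exceeds that of their constituents. These solitons are linearly stable [4], collide inelastically [5], and have been observed in an optically dressed condensate [6].

Much less is established in a trap. Edmonds, Valiente and Öhberg [7] found that Kohn's theorem fails, and that a variational description breaks down for strong currents. Saleh and Öhberg [8] simulated a displaced soliton. They observed alternating compression and broadening, a centre of mass period longer than $\pi$, and eventual delocalisation. Chen and Zhu [9] later studied the coupled dipole and breathing oscillations. Jia, Qiu and Muñoz Mateo [10] discussed the velocity beyond which the free soliton ceases to exist, and simulated soliton formation and collisions in a trap. Rigorous results on solitons in slowly varying potentials are available for nonlinearities without a current term [11]. They concern solitons that stay tightly bound.

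Here we prove that delocalisation sets in at a sharp threshold, and we follow the solution through the destruction of the soliton. The period below the threshold is the one suggested by the effective mass of Ref. [3]. To our knowledge its proof, the expansion law and the threshold for arbitrary states are new. The parabolic profile recalls self-similar pulses in fibre amplifiers [12]. A logarithmically enhanced spreading with a universal profile was proved for a different equation by Carles and Gallagher [13]. Our proofs adapt the modulated energy method [14] and the interaction Morawetz identity [15].

Sec. II sets up the model and its exact moment equations. Sec. III states and proves the results, Sec. IV relates them to simulations and experiments, and Sec. V concludes.

## II. The model

We use the dimensionless equation of Ref. [8],

$$i\psi_t=-\psi_{xx}+x^2\psi-\sigma n\psi-\rho J\psi,\qquad n=|\psi|^2,\quad J=\mathrm{Im}\,\bar\psi\psi_x. \tag{1}$$

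The trap frequency is 2. We take $\rho>0$, which a reflection achieves, and $\int n=1$. A norm $M$ is restored by the replacements $\sigma\to\sigma M$ and $\rho\to\rho M$. We write $\langle f\rangle=\int fn\,dx$, denote the $L^2$ norm by $\|\cdot\|$, and use the mass coordinate $m(x)=\int_{-\infty}^x n-\frac12$.

All solutions are taken to be smooth and rapidly decreasing in $x$. Standard arguments show that this property persists. Energy estimates propagate it while $\int\|\psi_x\|_\infty dt$ is finite. As in Ref. [16], $e^{-i\rho m/4}(\psi_x+i\rho n\psi/4)$ solves the linear oscillator equation with a source that the energy bounds in $L^1+L^2$. Strichartz estimates [17] then bound that integral on finite intervals.

### A. Moment equations

Eq. (1) conserves $E=\int(|\psi_x|^2+x^2n-\frac\sigma2n^2)$ [3,10]. With the momentum density $\Pi=J+\rho n^2/4$, it gives

$$n_t+2J_x=0,\qquad \Pi_t+\partial_x\left(2|\psi_x|^2-\tfrac12n_{xx}-\tfrac\sigma2n^2\right)=-2xn. \tag{2}$$

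Let $X=\langle x\rangle$ and $y=x-X$, and define

$$S=\langle y^2\rangle,\quad Q=\int n^2,\quad P=\int\Pi,\quad W=\int y\Pi,\quad Y=\frac\rho4\int yn^2,$$

$$b=-(\sigma+\rho P),\qquad K=\|(\partial_x-iP)\psi\|^2,\qquad H=K+\tfrac12bQ+S.$$

Here $b$ is the effective repulsion in the moving cloud and $H=E-X^2-P^2$ is its internal energy. Integrating Eq. (2) yields

$$\dot X=2P-\tfrac\rho2Q,\qquad \dot P=-2X,\qquad \dot H=\tfrac12\dot bQ, \tag{3}$$

$$\dot S=4(W-Y),\qquad \dot W=2K+\tfrac12bQ-2S=2H-\tfrac12bQ-4S. \tag{4}$$

Near a soliton it is more convenient to use

$$\mu=1+\frac{\rho^2}{48},\quad g=-\frac b\mu,\quad p=\frac{g-\sigma}\rho,\quad q=Q-\frac g{12},\quad D=H+\frac{\mu g^2}{48}.$$

The factor $\mu$ is the mass enhancement of Ref. [3]. Since $P=p+\rho g/48$, we obtain

$$\dot X=2p-\tfrac\rho2q,\quad \mu\dot p=-2X,\quad \dot D=-\tfrac\mu2\dot gq,\quad \dot W=2D+\tfrac\mu2gq-4S, \tag{5}$$

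$$E+\sigma^2/48=X^2+\mu p^2+D. \tag{6}$$

### B. Distance from a soliton

Put $\phi=|\psi|$ and $B=\phi_x+6Qm\phi$. Then

$$\Delta=\|B\|^2=\|\phi_x\|^2-3Q^2$$

is the deficit in the sharp Gagliardo-Nirenberg inequality. Let $\Delta_1$ be the variance of $J/n$ with respect to $n$. From $|\psi_x|^2=\phi_x^2+J^2/n$ and $\int J=P-\rho Q/4$ we find

$$K=\Delta+\Delta_1+3\mu Q^2,\qquad D=\Delta+\Delta_1+3\mu q^2+S. \tag{7}$$

The right-hand side of Eq. (6) is therefore a sum of non-negative terms.

**Lemma 1.** Let $k=3Q$ and let $x_m$ be a median of $n$. Let $\zeta$ be $y$ clipped to $[-\ell,\ell]$, and let $\delta$ be the mass in $|y|>\ell$. Then

$$\left|n-\tfrac k2\,\mathrm{sech}^2k(x-x_m)\right|\le3\sqrt\Delta, \tag{8}$$

$$|\langle\zeta(n-Q)\rangle|\le\sqrt{\Delta\langle\zeta^2\rangle}+\delta/6, \tag{9}$$

$$\langle\zeta^2\rangle\le16(1+\ell^2\Delta)/k^2+\delta S. \tag{10}$$

*Proof.* Set $w=\frac14-m^2$ and $e=n-2kw$. Then $e_x=2\phi B$ and $e(\pm\infty)=0$, so

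$$e(x)=2\int\left[\mathbf 1_{x'<x}-m(x)-\tfrac12\right]\phi B\,dx',\qquad |e|\le2\sqrt{w\Delta}\le\sqrt\Delta.$$

With $m_*=\frac12\tanh k(x-x_m)$ we have $(m-m_*)_x=-2k(m+m_*)(m-m_*)+e$. Since $m$ and $m_*$ have the same sign, integration away from $x_m$ gives $|m-m_*|\le\sqrt\Delta/k$. Inserting this in the same equation gives Eq. (8).

An integration by parts shows that

$$\langle\zeta e\rangle-\int\zeta m\phi B=\tfrac32\langle\zeta(n-Q)\rangle+\tfrac12\langle\zeta_xm\rangle.$$

The left-hand side is at most $\frac32\sqrt{\Delta\langle\zeta^2\rangle}$ in modulus. Also $|\langle\zeta_xm\rangle|\le\delta/2$, because $\langle m\rangle=0$. This proves Eq. (9).

Finally, the bound on $e$ implies $w\le n/k+\Delta/k^2$. For $v=\zeta-\zeta|_{x_m}$,

$$\langle v^2\rangle=2\int|v|v_x\left(\tfrac12-|m|\right)\le4\int|v|v_xw\le\frac4k\sqrt{\langle v^2\rangle}+\frac{8\ell^2\Delta}{k^2}.$$

This bounds the variance of $\zeta$. Its mean satisfies $\langle\zeta\rangle^2=\langle\zeta-y\rangle^2\le\delta S$, and Eq. (10) follows. ∎

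Letting $\ell\to\infty$ in Eq. (9), and using the Cauchy-Schwarz inequality for $W-Y=\int yJ$, we obtain

$$|Y|\le\tfrac\rho4\sqrt{S\Delta},\qquad |W-Y|\le\sqrt{S\Delta_1}. \tag{11}$$

We also need the parabola $n_R(y)=\frac3{4R}(1-y^2/R^2)_+$, whose variance is $R^2/5$. For $R^2=5S$ one has $\int nn_R\ge3/(5R)=\int n_R^2$. The Cauchy-Schwarz inequality then gives the classical bound

$$Q\sqrt S\ge c_0=3/5^{3/2}. \tag{12}$$

## III. Threshold set by the current nonlinearity

As in Ref. [8], we release a soliton from rest,

$$\psi(x,0)=\sqrt{\sigma/8}\;\mathrm{sech}[\sigma(x-X_0)/4]. \tag{13}$$

It has $p=q=0$ and $D=S=4\pi^2/(3\sigma^2)$. Define

$$\Omega=\frac2{\sqrt\mu},\qquad A_c=\frac{\sigma\sqrt\mu}\rho,\qquad \alpha=\frac{X_0}{A_c},\qquad g_0(t)=\sigma(1-\alpha\sin\Omega t).$$

For $|\alpha|>1$, let $t_*$ be the first positive zero of $g_0$. In the first two theorems $\rho$ and $\alpha$ are fixed and $\sigma\to\infty$. Positive constants $c$ and $C$ do not depend on $\sigma$.

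**Theorem 1.** If $|\alpha|<1$, then for large $\sigma$ and $0\le t\le c\ln\sigma$,

$$|X-X_0\cos\Omega t|+\sqrt S+\sup_x\left|n-\frac{g_0}8\,\mathrm{sech}^2\frac{g_0(x-x_m)}4\right|\le\frac{Ce^{Ct}}\sigma, \tag{14}$$

where $|x_m-X|\le\sqrt S$. If $|\alpha|>1$, the same bound holds on $[0,t']$ for each fixed $t'<t_*$.

**Theorem 2.** Let $|\alpha|>1$, and put

$$X_*=\sqrt{X_0^2-A_c^2},\qquad s_*=\arctan\frac{\rho X_*}\sigma,\qquad R=\left(\tfrac32\rho X_*\ln\sigma\right)^{1/3}.$$

Fix $s_2<s_*$. At $t=t_*+s$, uniformly for $0\le s\le s_2$,

$$X=X_*\cos2s-\frac\sigma\rho\sin2s+o(\sigma),\qquad \mathcal W_2\big(n(X+\cdot),\,n_{R\sin2s}\big)=o(R). \tag{15}$$

Here $\mathcal W_2$ is the quadratic Wasserstein distance, that is, the root-mean-square distance between points of equal $m$ in the two densities. The density $n_0$ is a point mass. In particular, $5S=R^2\sin^22s+o(R^2)$.

**Theorem 3.** For each $\rho>0$ and $\epsilon>0$ there is a constant $c>0$ with the following property. Let $\sigma$ be any real number, and let $\psi$ be any solution with $E\ge(1+\epsilon)\sigma^2/\rho^2$. Then every time interval of length $\pi\sqrt\mu$ contains an instant at which $S\ge cE^{1/3}$.

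The state (13) has $\rho^2E/\sigma^2\to1+\mu(\alpha^2-1)$, so the two thresholds coincide. By Theorem 1, the energy $\sigma^2/\rho^2$ in Theorem 3 cannot be replaced by any smaller multiple of it.

### A. Oscillation below the threshold

By Eqs. (6) and (7), $X$, $p$ and $q$ are $O(\sigma)$ at all times. Eq. (5) then gives

$$|g|+|\dot g|+|\ddot g|\le C\sigma. \tag{16}$$

Let $\theta=-\dot g/g$. While $g$ exceeds half the minimum of $g_0$ on the interval considered, $\theta$ and $\dot\theta$ are bounded. Eliminating $q$ from Eq. (5) gives $\dot D=\theta(\dot W-2D+4S)$.

Set $G=D-\theta W+C_1S$. For $C_1$ large, Eq. (11) implies $D/2\le G\le CD$ and

$$\dot G=\theta(4S-2D)-\dot\theta W+4C_1(W-Y)\le CG.$$

Hence

$$D(t)\le Ce^{Ct}\sigma^{-2}. \tag{17}$$

Eq. (5) also gives $(d/dt+i\Omega)(X+i\sqrt\mu\,p)=-\rho q/2$. Since $|q|\le\sqrt D$,

$$\left|X+i\sqrt\mu\,p-X_0e^{-i\Omega t}\right|+|g-g_0|\le Ce^{Ct}/\sigma.$$

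By continuity, the assumed lower bound on $g$ persists for the stated times. The profile in Eq. (8) is Lipschitz in $k$, uniformly in $x$, and $k=g/4+3q$. This proves Theorem 1. ∎

### B. Approach to the critical velocity

Let $|\alpha|>1$. The zero of $g_0$ at $t_*$ is simple, and $X_0\cos\Omega t_*=X_*$. Sec. III A and Eq. (16) therefore show that $g$ has a first zero $t_1=t_*+o(1)$, with $X(t_1)=X_*+o(\sigma)$. For small $\tau=t_1-t>0$,

$$g\asymp\sigma\tau,\qquad \theta\asymp1/\tau,\qquad \nu:=\ddot g/\dot g=O(1),\qquad \dot\theta=\theta^2+\nu\theta,$$

where $\asymp$ means equality up to bounded factors. The rate $\theta$ reaches the internal frequency $g^2$ of the soliton when $\tau$ is of order $s_0=\sigma^{-2/3}$. We show that the soliton survives until then.

**Lemma 2.** For $0\le t\le t_1+s_0$ we have $S\le C\sigma^{-2/3}$ and $H\le D\le C\sigma^{2/3}$.

*Proof.* Atoms shed by the soliton lack its mass enhancement, and so feel a force in its frame. We compare $\psi$ with a flow that dilates with the soliton nearby and falls freely under this force far away.

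*The functional.* For real functions $\kappa(x,t)$ and $d(x,t)$, put $\nabla=\partial_x-i\kappa$, $j=J-\kappa n$ and

$$\mathcal F=\int\left[|\nabla\psi|^2-\tfrac12(\sigma+\rho\kappa)n^2+d\,n\right]=E-2\int\kappa\Pi+\langle d+\kappa^2-x^2\rangle.$$

Eq. (2) gives

$$\begin{aligned}\dot{\mathcal F}=\int\Big[&-4\kappa_x|\nabla\psi|^2+\left(\sigma\kappa_x-\tfrac\rho2\kappa_t\right)n^2+(\kappa_{xxx}+d_t+2\kappa d_x)n\\&-2(\kappa_t+2\kappa\kappa_x+2x-d_x)j\Big].\end{aligned} \tag{18}$$

Let $r=\rho/48$ and $F=rg\theta=\dot p+2X$. For a small $\eta>0$, choose a smooth non-decreasing function $U$ with

$$U(z)=\begin{cases}-\sqrt{r|z|},&z\le-2\eta,\\ z/2,&|z|\le\eta,\\ \eta,&z\ge2\eta,\end{cases}$$

and with $|U|+\eta|U'|\le C\sqrt\eta$ on $|z|\le2\eta$. On $z\le-2\eta$, the functions $2zU'-U$, $r+2UU'$ and $rz+U^2$ vanish. Hence, for all $|z|\ge\eta$,

$$\begin{gathered}|2zU'-U|+|U(2zU'-U+r+2UU')|\le C\sqrt\eta,\\ rz+U^2\ge-C\eta,\qquad |U|+|zU'|\le C\sqrt{|z|}.\end{gathered} \tag{19}$$

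We take

$$z=\theta y/g,\qquad u=gU(z),\qquad \kappa=p+u,\qquad d=Fy+u^2+\eta^2\theta^2y^2.$$

Define $\mathcal G=\mathcal F+g^2/48$ and $\mathcal N=\mathcal B+\eta^2\theta^2S$, where

$$\mathcal B=\left\|\left(\nabla+\tfrac12gm\right)\psi\right\|^2=\|\nabla\psi\|^2-\frac{gQ}2+\frac{g^2}{48}=\Delta+3q^2+\int\frac{j^2}n.$$

We work for as long as

$$\mathcal N\le\varepsilon^2g^2,\qquad \varepsilon^{-1}\le\theta\le\varepsilon g^2, \tag{20}$$

with $\varepsilon$ small depending on $\eta$. Until both are fixed, $C$ is independent of them and $C_\eta$ may depend on $\eta$. A quantity is called *negligible* if its modulus is at most

$$(C\sqrt\eta+C_\eta\varepsilon)\mathcal N+C_\eta\theta^2/g^2.$$

The labels "in" and "out" refer to $|y|\le\ell$ and $|y|>\ell$, where $\ell=\eta g/\theta$.

*The outer region.* By Chebyshev's inequality, the mass $\delta'$ in $|y|\ge\ell/2$ satisfies $\delta'\le C_\eta\mathcal N/g^2\le C_\eta\varepsilon^2$. On that set, $|m|\ge\frac14$ and $n\le2\sqrt{\delta'}\,\|\nabla\psi\|\le C_\eta\varepsilon g$. Let $\chi$ rise linearly from 0 at $|y|=\ell/2$ to 1 at $|y|=\ell$, and be constant elsewhere. Inserting $\chi$ in the square that defines $\mathcal B$ gives

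$$\mathcal B\ge\int\chi\left(|\nabla\psi|^2+\tfrac14g^2m^2n\right)-\frac g2\int\chi n^2-\frac g2\langle\chi_xm\rangle.$$

The last two terms are at most $C_\eta\varepsilon\mathcal N$ in modulus. With $\varpi=(1+\eta^2z^2)^{1/2}$, it follows that

$$\begin{gathered}\int_{\rm out}|\nabla\psi|^2\le\mathcal B+C_\eta\varepsilon\mathcal N,\qquad \int_{\rm out}\left(g^2\varpi^2n+g\varpi|j|\right)\le C\mathcal N,\\ g\int_{\rm out}\varpi^2n^2\le C_\eta\varepsilon\mathcal N.\end{gathered} \tag{21}$$

*The inner region.* Let $\Sigma=\langle\zeta^2\rangle$. Since $k\ge g/8$, Eq. (10) gives

$$\theta^2\Sigma\le C\theta^2/g^2+(C\eta^2+C_\eta\varepsilon)\mathcal N.$$

Thus $\theta^2\Sigma$ is negligible, and so is $\theta\sqrt{\Sigma\mathcal N}\le\eta\mathcal N+\theta^2\Sigma/\eta$. For $\Lambda=\int_{\rm in}y\,(n-g/12)\,n$, Eqs. (9) and (21) give

$$\theta|\Lambda|\le2\theta\sqrt{\Sigma\mathcal N}+\theta\delta+C\eta\mathcal N,$$

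which is also negligible.

Now $\mathcal G-\mathcal N=\langle Fy+u^2-\frac\rho2un\rangle$. Its inner part is $-\frac\rho4\theta\Lambda+O(\theta^2\Sigma)$. In its outer part we use $Fy+u^2=g^2(rz+U^2)$ together with Eqs. (19) and (21). Therefore

$$\mathcal N-\text{negligible}\le\mathcal G\le C_\eta(\mathcal N+\theta^2/g^2). \tag{22}$$

*The time derivative.* Let $u'=\partial_yu$, and let $\dot u=g\theta(2zU'-U)+\nu gzU'$ be the time derivative at fixed $y$. Eq. (18) becomes $\dot{\mathcal G}=T_1+\dots+T_5$, with

$$\begin{aligned}
T_1&=-2\theta\mathcal B+\int_{\rm out}(\theta-2u')\left(2|\nabla\psi|^2-\tfrac12gn^2\right),\\
T_2&=\tfrac\rho2q\left[F+\int u'\left(2un-2j-\tfrac\rho2n^2\right)\right],\\
T_3&=\left\langle\nu Fy+2u(\dot u+F+2uu')-\tfrac\rho2\dot un\right\rangle,\\
T_4&=2\eta^2\theta\dot\theta S+4\eta^2\theta^2\langle uy\rangle,\\
T_5&=\langle u'''\rangle-2\int(\dot u+2y-2\eta^2\theta^2y)\,j.
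\end{aligned}$$

We estimate these terms using Eqs. (19) to (21).

1. Since $0\le u'\le C_\eta\theta$, we have $T_1\le C_\eta\varepsilon\theta\mathcal N$.

2. Since $\int j=-\rho q/4-\langle u\rangle$, replacing $u'$ by $\theta/2$ turns the bracket in $T_2$ into $2\theta\langle u\rangle$. The error comes from the outer region and is at most $C_\eta\theta\mathcal N/g$. Also $|\langle u\rangle|\le\theta\sqrt\Sigma+C_\eta\mathcal N/g$ and $|q|\le\sqrt{\mathcal N}\le\varepsilon g$. Hence $T_2/\theta$ is negligible.

3. The inner part of $T_3$ is $-\frac\rho4\dot\theta\Lambda+\frac12(\theta\dot\theta+\theta^3)\int_{\rm in}y^2n$. The outer integrand is bounded by $\theta\varpi^2[(C\sqrt\eta+C_\eta\varepsilon)g^2n+C_\eta gn^2]$. Hence $T_3/\theta$ is negligible.

4. The first term of $T_4$ is at most $2(1+C\varepsilon)\theta\mathcal N$. The second contributes $O(\theta^3\Sigma)$ inside. Outside it contributes at most $C\sqrt\eta\,\theta\mathcal N$, because $\eta^2|zU|\le C\sqrt\eta\,\varpi^2$.

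5. In $T_5$ we have $|u'''|\le C_\eta\theta^3/g^2$. The coefficient of $j$ is at most $C\theta^2|y|$ inside and $(C\sqrt\eta+C_\eta\varepsilon)g\theta\varpi$ outside. Hence $T_5/\theta$ is negligible.

Altogether $\dot{\mathcal G}\le\theta(2\mathcal N+\text{negligible})$. We fix $\eta$, and then $\varepsilon$, so that the negligible terms here and in Eq. (22) are at most $\mathcal N/4+C\theta^2/g^2$. Then $\dot{\mathcal G}\le3\theta\mathcal G+C\theta^3/g^2$, that is,

$$\frac d{dt}(g^3\mathcal G)\le Cg\theta^3\le\frac{C\sigma}{\tau^2}.$$

*Integration.* Since $|u|\le C\theta|y|$, we have $\mathcal N\asymp D+\theta^2S$. We start at a fixed small $\tau$ beyond which $\theta\ge1/\varepsilon$. There Eqs. (17) and (22) give $\mathcal N,\mathcal G\le C\sigma^{-2}$. Integrating, we find

$$\mathcal N\le C\sigma^{-2}\tau^{-4}.$$

Thus $\mathcal N/g^2\le C(s_0/\tau)^6$, while $\theta/g^2\le C(s_0/\tau)^3$. By continuity, Eq. (20) holds down to $\tau=C_2s_0$ for a large constant $C_2$. Up to that time $D\le C\sigma^{2/3}$ and $S\le C\sigma^{-2/3}$.

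The remaining interval has length $O(s_0)$. The inequalities $|\dot D|\le C\sigma\sqrt D$ and $|\dot S|\le4\sqrt{SD}$ carry both bounds across it. ∎

### C. Parabolic expansion

We now measure $s$ from $t_1$ and work on $[s_0,s_2]$. Let $\beta=\dot b(t_1)=2\rho X_*[1+o(1)]$.

*Rough bounds.* Eq. (16) gives $s\dot b-b=O(\sigma s^2)$. While $b\ge c\sigma s$, Eq. (3) therefore implies $\dot H\le(1/s+C)H$. With Lemma 2,

$$H\le C\sigma^{4/3}s,\qquad Q\le2H/b\le C\sigma^{1/3}. \tag{23}$$

Lemma 2 gives the same bound on $Q$ for $0\le s\le s_0$. Eq. (3) then yields

$$X+iP=[X(t_1)-i\sigma/\rho]\,e^{-2is}+O(\sigma^{1/3}s),$$

so that $b=2\sin s\,(\rho X_*\cos s-\sigma\sin s)+o(\sigma s)$. By continuity, $b\asymp\sigma s$ up to $s_2$. This proves the first part of Eq. (15).

*A weighted momentum.* Let $f_*(m)$ be the position with mass coordinate $m$ in the parabola of unit variance. It satisfies $\int f_*^2\,dm=1$ and $\int dm/f_*'=c_0$. Given a small $\epsilon>0$, choose a smooth odd function $f$ on $[-\frac12,\frac12]$ with

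$$f'>0,\qquad \int f^2dm=1,\qquad |f-f_*|\le\epsilon,\qquad \int\frac{dm}{f'}\le(1+\epsilon)c_0.$$

A normalised $f_*(am)$ with $a$ slightly below 1 will do. We let $\sigma\to\infty$ first and $\epsilon\to0$ afterwards.

Put $Z=\langle yf(m)\rangle$ and $V=\int f(m)\Pi$. We use Eq. (2), $m_t=-2J$ and $n|\psi_x|^2=n_x^2/4+J^2$. The result is $\dot Z=2V+O(Q)$ and $\dot V=-2Z+\mathcal M$, with

$$\mathcal M=\int\left[f'n_x^2+\tfrac12bf'n^3-\tfrac16f'''n^4-\tfrac\rho2f'n^2(J-Pn)\right].$$

Let $N_3=\int n^3$. We have $N_3\le\|n\|_\infty^2\le H$ and $\|n\|_\infty^5\le CN_3\|n_x\|^2$. The last two terms of $\mathcal M$ are therefore bounded by

$$C_f\|n\|_\infty\sqrt{N_3H}\le C_f\left(\|n_x\|^2\right)^{1/5}(bN_3)^{7/10}\left(H^5b^{-7}\right)^{1/10}.$$

Young's inequality, together with $Q^2\le\int f'n^3\int dm/f'$, gives

$$\mathcal M_+:=\mathcal M+C_{f,\epsilon}H^5b^{-7}\ge(1-2\epsilon)\frac{bQ^2}{2c_0}. \tag{24}$$

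By Eq. (23), $\int_{s_0}^{s_2}H^5b^{-7}ds\le C\sigma^{1/3}$. Consequently,

$$V+iZ=\int_{s_0}^se^{2i(s-s')}\mathcal M_+\,ds'+O(\sigma^{1/3}). \tag{25}$$

On the other hand, the Cauchy-Schwarz inequality gives $|V+iZ|\le\sqrt{K+S}+O(Q)$. We multiply Eq. (25) by $e^{-is}$ and take the real part. With $I(s)=\int_{s_0}^s\mathcal M_+$, this gives

$$I(s)\cos s\le\sqrt{H(s)}+O(\sigma^{1/3}). \tag{26}$$

*The internal energy.* Let $L=\ln(1/s_0)=\frac23\ln\sigma$, $\Theta=(\beta L)^{1/3}$ and $s_1=1/L$. Note that $\sigma^{1/3}=o(\Theta)$. For $s'<s$, Eqs. (3) and (24) give

$$|H(s)-H(s')|\le\frac12\left(\int bQ^2\int\frac{\dot b^2}b\right)^{1/2}\le C\left[\sigma I(s)\ln\frac s{s'}\right]^{1/2}.$$

Taking $s'=s_0$ and using Eq. (26), we find $H\le C\Theta^2$ and $I\le C\Theta$, with $C$ independent of $\epsilon$. Taking $s'=s_1$, we find $H=H_1+o(\Theta^2)$ on $[s_1,s_2]$, where $H_1=H(s_1)$.

To compute $H_1$ we use the variables

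$$\lambda=\frac{\ln(s/s_0)}L,\qquad h=\frac H{\Theta^2}+L^{-1/4},\qquad \varphi=\frac{c_0}{4\sqrt h}.$$

On $[s_0,s_1]$, $\lambda$ runs from 0 to $1-o(1)$. Both $b/s$ and $\dot b$ equal $\beta[1+o(1)]$ there, so $h$ increases from $o(1)$ to a value $h_1$. Eqs. (4) and (11) and Lemma 2 give

$$\sqrt S\le C\sigma^{-1/3}+2s\sqrt H\le2s\Theta\sqrt h.$$

Eqs. (3) and (12) then imply

$$h':=\frac{dh}{d\lambda}=\tfrac12\Theta sQ\,[1+o(1)]\ge[1-o(1)]\,\varphi.$$

Integrating over $\lambda$, and using Eq. (24) for the last relation, we have

$$\int\varphi h'=\frac{c_0}2\sqrt{h_1}+o(1),\quad \int\varphi^2\le\int\varphi h'+o(1),\quad \int h'^2\le\frac{c_0I(s_1)}{2\Theta}+O(\epsilon).$$

Together with Eq. (26), these give

$$0\le\int(h'-\varphi)^2\le\frac{c_0}2\left[\frac{I(s_1)}\Theta-\sqrt{h_1}\right]+O(\epsilon)\le O(\epsilon).$$

It follows that $I(s_1)=\sqrt{H_1}+O(\epsilon\Theta)$. It also follows that $\int\sqrt h\,(h'-\varphi)=O(\sqrt\epsilon)$, which reads $\frac23h_1^{3/2}=\frac14c_0+O(\sqrt\epsilon)$. Since $\epsilon$ is arbitrary,

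$$(5H_1)^{3/2}=\tfrac98\beta L\,[1+o(1)]=R^3[1+o(1)]. \tag{27}$$

*The profile.* On $[s_1,s_2]$ we have

$$\int bQ\,ds\le C\sqrt{\sigma I(s_2)}=o(\Theta^2),\qquad |Y|\le C\sqrt{SN_3}\le C\left(SQ\sqrt H\right)^{1/2}=o(\Theta^2).$$

At $s_1$, both $S$ and $W$ are $o(\Theta^2)$. Solving the linear system (4) therefore gives $S=H_1\sin^22s+o(\Theta^2)$.

In the imaginary part of Eq. (25) the integrand is non-negative, because $s<\pi/2$. Keeping only $s'\le s_1$, we find $Z\ge\sqrt{H_1}\sin2s-O(\epsilon\Theta)$. Hence

$$\left\langle\left[y-\sqrt{H_1}\sin2s\;f(m)\right]^2\right\rangle=S-2Z\sqrt{H_1}\sin2s+H_1\sin^22s\le O(\epsilon\Theta^2).$$

With Eq. (27) and $|f-f_*|\le\epsilon$, this is the second part of Eq. (15). For all $t\le t_1+s_1$ we have already shown that $S=o(R^2)$, which covers the earlier times. Finally, since $t_1-t_*\to0$, we may measure $s$ from $t_*$. This proves Theorem 2. ∎

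### D. Arbitrary states above the threshold

Eq. (3) gives $\ddot b=-4(b+\sigma)-\rho^2Q$ and $\rho^2H=\rho^2E-\dot b^2/4-(b+\sigma)^2$. Eliminating $Q$ and $H$ with Eq. (4), we obtain the exact identity

$$b\ddot b-\dot b^2-4\sigma b+4(\rho^2E-\sigma^2)=2\rho^2(\dot W+4S). \tag{28}$$

Suppose that Theorem 3 is false. Then there is a sequence of couplings and solutions that satisfy its hypothesis and have $\max S=o(E^{1/3})$ on $[0,\pi\sqrt\mu]$.

By Eqs. (5) to (7), $K=O(E)$, while $q$, $b$, $\dot b$ and $\ddot b$ are $O(\sqrt E)$. The uncertainty relation $SK\ge\frac14$ forces $E\to\infty$. Eq. (11) gives $W=o(E)$.

Along a subsequence, $\sigma/\sqrt E\to\hat\sigma$ with $\Gamma=\rho^2-\hat\sigma^2>0$. We may also assume that $-b/\sqrt E\to\gamma$ in $C^1$, and that the second derivatives converge weakly. Eq. (28) becomes

$$\gamma\ddot\gamma-\dot\gamma^2+4\hat\sigma\gamma+4\Gamma=0. \tag{29}$$

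We claim that $\gamma\ge0$. Otherwise $b\ge c\sqrt E$ on some fixed interval. Let $\chi(t)$ be a smooth bump supported there. Eqs. (4) and (11) give

$$\int\chi^2\left(2K+\tfrac12bQ\right)=\int\left(2\chi^2S-2\chi\dot\chi W\right)\le2\int\chi^2K+C\max S.$$

By Eq. (12), this implies $(\max S)^{3/2}\ge c\sqrt E$, contrary to our assumption.

Since $\Gamma>0$, $\gamma$ does not vanish identically. Consider a maximal interval on which $\gamma>0$. There $\gamma$ is smooth, and differentiating Eq. (29) shows that $(\ddot\gamma-4\hat\sigma)/\gamma$ is a constant $-\omega^2$. From Eq. (5),

$$\ddot g=-\Omega^2(g-\sigma)+\rho^2q/\mu,\qquad \tfrac\mu2gq\le\dot W+4S.$$

The weak limit of $q/\sqrt E$ is thus non-positive on this interval. Hence $\ddot\gamma\le4\hat\sigma-\Omega^2\gamma$, so $\omega^2\ge\Omega^2$. Eq. (29) now gives

$$\gamma=\gamma_c+\sqrt{\gamma_c^2+4\Gamma/\omega^2}\,\cos\omega(t-t_0),\qquad \gamma_c=4\hat\sigma/\omega^2.$$

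The positive arcs of this function are shorter than $2\pi/\omega\le\pi\sqrt\mu$, and they end with non-zero slope. One such end must lie strictly inside $[0,\pi\sqrt\mu]$. This is impossible for a non-negative $C^1$ function, which proves Theorem 3. ∎

## IV. Experimental realisation

For a wavefunction of norm $M$, the soliton period, the critical displacement and the expansion radius are

$$T=\pi\sqrt{1+\frac{\rho^2M^2}{48}},\qquad A_c=\frac\sigma\rho\,\frac T\pi,\qquad R^3=\tfrac32\rho M\sqrt{X_0^2-A_c^2}\,\ln(\sigma M).$$

The main example of Ref. [8] has $\sigma=1$, $\rho=0.4$ and $M=10\sqrt2$. The formulae give $T\approx1.29\pi$ and $A_c\approx3.2$, so the displacement $X_0=-15$ used there is far above the threshold. The predicted break-up time is $t_*\approx0.69\pi$. It lies between the localised state reported at $0.38\pi$ and the broadened state reported at $0.95\pi$.

For $X_0=+15$ we find instead $t_*\approx0.045\pi$. This accounts for the rapid deformation that Ref. [8] reports for a launch from the positive side. Since $\sigma M\approx14$ in this example, the logarithm is not large, and $R\approx7$ is only a rough estimate.

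A test could use the chiral solitons of Ref. [6] in a weak axial trap. The soliton must be much narrower than the oscillator length, and Eq. (1) must remain valid at the velocities reached. Raising the displacement through $A_c$ should then produce two signatures at $t_*$. The cloud starts to expand, and its centre of mass frequency switches from $\Omega$ to the bare trap frequency.

## V. Conclusions

We have shown that the delocalisation caused by a current nonlinearity has a sharp threshold at the energy $\sigma^2/\rho^2$ per particle. Below it, a narrow soliton oscillates with a period longer than $\pi$ that does not depend on the amplitude. Above it, the soliton turns into a parabolic cloud of known radius, and no state can remain narrow for a full period.

Theorems 1 and 2 are asymptotic in the soliton width, and the persistence in Theorem 1 is proved only for times of order $\ln\sigma$. Once the interaction becomes attractive again, at $s=s_*$, we control only the root-mean-square width, through Theorem 3. A proof of the emission of localised fragments seen in Ref. [8] remains open.

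## References

[1] J. Dalibard, F. Gerbier, G. Juzeliūnas and P. Öhberg, Rev. Mod. Phys. **83**, 1523 (2011).

[2] M. J. Edmonds, M. Valiente, G. Juzeliūnas, L. Santos and P. Öhberg, Phys. Rev. Lett. **110**, 085301 (2013).

[3] U. Aglietti, L. Griguolo, R. Jackiw, S.-Y. Pi and D. Seminara, Phys. Rev. Lett. **77**, 4406 (1996).

[4] R. J. Dingwall and P. Öhberg, Phys. Rev. A **99**, 023609 (2019).

[5] R. J. Dingwall, M. J. Edmonds, J. L. Helm, B. A. Malomed and P. Öhberg, New J. Phys. **20**, 043004 (2018).

[6] A. Frölian et al., Nature **608**, 293 (2022).

[7] M. J. Edmonds, M. Valiente and P. Öhberg, EPL **110**, 36004 (2015).

[8] M. F. Saleh and P. Öhberg, arXiv:1708.09185.

[9] L. Chen and Q. Zhu, New J. Phys. **24**, 053044 (2022).

[10] Q. Jia, H. Qiu and A. Muñoz Mateo, arXiv:2208.09972.

[11] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, arXiv:math-ph/0309053; B. L. G. Jonsson, J. Fröhlich, S. Gustafson and I. M. Sigal, arXiv:math-ph/0503009.

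[12] M. E. Fermann, V. I. Kruglov, B. C. Thomsen, J. M. Dudley and J. D. Harvey, Phys. Rev. Lett. **84**, 6010 (2000).

[13] R. Carles and I. Gallagher, Duke Math. J. **167**, 1761 (2018); see also R. Carles, K. Carrapatoso and M. Hillairet, arXiv:2102.08640.

[14] Y. Brenier, Comm. Partial Differential Equations **25**, 737 (2000).

[15] F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. **42**, 261 (2009); J. Colliander, M. Grillakis and N. Tzirakis, Comm. Pure Appl. Math. **62**, 920 (2009).

[16] N. Hayashi and T. Ozawa, Physica D **55**, 14 (1992).

[17] R. Carles, Ann. Henri Poincaré **3**, 757 (2002).
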